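\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Infinitely many relations between spherical twists\\ for higher zigzag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uZ}{\underline{\Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ix}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
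\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\maketitle

\begin{abstract}
Grant defined higher analogues $G^d_s$ of the braid groups and showed that they act by spherical twists on the derived categories of type $A$ higher zigzag algebras. We prove that for all but finitely many pairs with $d\geq3$ and $s\geq4$, and in every characteristic, the group generated by these twists is not finitely presented. So the action is not faithful, and no finite set of extra relations makes it faithful. The missing relations depend on the field: for each positive integer $m$ there is one which holds exactly when the characteristic does not divide $m$. We also show that the corresponding groups of symmetries of equivariant sheaves on affine space are not finitely presented.
\end{abstract}

\tableofcontents

\setlength{\parindent}{0pt}
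\setlength{\parskip}{1em plus 0.5ex minus 0.2ex}

\section{Introduction}

\subsection{Motivation}

A chain of spherical objects gives an action of a braid group, and this action is faithful \cite{khs,st}. In other words, every relation between the twists follows from those which are visible on pairs of objects. The same is true for all configurations of type $ADE$, by work of Brav and Thomas \cite{bt} and of Nordskova and Volkov \cite{nv}. When the configuration contains oriented cycles there are further relations, but finite presentations are still known for quivers of mutation-Dynkin type and for quivers coming from surfaces \cite{gm,qz}.

Grant \cite{gr} introduced a higher-dimensional version of this theory. For $d,s\geq1$ he constructed a symmetric algebra $Z^d_s$, the type $A$ higher zigzag algebra, whose indecomposable projective modules are spherical. He also defined a group $G^d_s$ by finitely many generators and relations, read off from the oriented $(d+1)$-cycles in the quiver, and proved that it acts on $\Db(Z^d_s)$ by spherical twists \cite[Theorem B]{gr}. The same group acts on categories of equivariant sheaves on $\C^{d+1}$ \cite[Theorem D]{gr}. For $d=1$ these are the classical braid group actions.

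One would like to know whether Grant's list of relations is complete and, if it is not, how to complete it. As far as we know, the only cases which have been decided are those that reduce to Dynkin type: $d=1$ and $s\leq2$, which give type $A$, and $(d,s)=(2,3)$, which gives type $D_6$. There the action is faithful; see \cite{gm,nv} and the recent paper of Zheng \cite{zh}. We show that in higher dimensions the list is almost always incomplete, and that so is every other finite list.

\subsection{An example}

The algebras $Z^d_s$ and their spherical twists are defined over the integers. The complex of maps between two spherical objects is then a complex of abelian groups, and its cohomology may be finite without being zero.

Take $d=6$ and $s=7$. Among the projective modules there is a family $P_\tau$, indexed by the subsets $\tau$ of $\{1,\ldots,6\}$, whose endomorphism algebra is the trivial extension of the incidence algebra of the Boolean lattice. The real projective plane has a triangulation with six vertices. List its nonempty faces $\tau_1,\ldots,\tau_{31}$ in order of increasing size, write $F_\tau$ for the twist in $P_\tau$, and put
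\[ X=P_\emptyset,\qquad Y=F_{\tau_1}F_{\tau_2}\cdots F_{\tau_{31}}P_{\{1,\ldots,6\}}. \]
The complex of maps from $X$ to $Y$ computes the reduced homology of the projective plane, which is $\Z/2$. So the twists in $X$ and $Y$ commute unless the characteristic is $2$. In characteristic $2$ they do not commute, and since $G^6_7$ acts in that characteristic too, the corresponding commutator in $G^6_7$ is not the identity. Thus the action over $\C$ has a kernel.

This produces one new relation. To rule out a finite presentation we will find relations of this kind for every prime, with $d$ and $s$ fixed.

\subsection{Summary of results}

We call the pair $(d,s)$ \emph{large} if
\[ \min\{d,s-1\}\geq3\quad\text{and}\quad\max\{d,s-1\}\geq49. \]
All but finitely many pairs with $d\geq3$ and $s\geq4$ are large. Write $\F$ for the ground field.

\begin{thma}[Theorem \ref{thm:main}(i)]
Let $(d,s)$ be large. For every $m\geq1$ there is an element $r_m\in G^d_s$, independent of $\F$, which acts trivially on $\Db(Z^d_s)$ if and only if $m\neq0$ in $\F$.
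\end{thma}

In particular, fields of different characteristics give different kernels. On the other hand, a relation which holds over one field must hold, on objects, in all but finitely many characteristics. Comparing these two facts gives our main result.

\begin{thmb}[Theorem \ref{thm:main}(ii)]
Let $(d,s)$ be large. For every $\F$, the group of autoequivalences of $\Db(Z^d_s)$ generated by the twists in the indecomposable projective modules is not finitely presented. In particular, the action of $G^d_s$ is not faithful.
\end{thmb}

The argument does not depend on the Calabi-Yau dimension being zero, so it also applies in the geometric setting.

\begin{thmc}[Theorem \ref{thm:sheaves}]
Let $(d,s)$ be large. The image of Grant's action of $G^d_s$ on the derived category of equivariant coherent sheaves on $\C^{d+1}$ is not finitely presented.
\end{thmc}

Faithfulness already fails for many pairs which are not large. It fails whenever $\min\{d,s-1\}\geq8$, and whenever $\min\{d,s-1\}\geq6$ if $\chr\F\neq2$ (Proposition \ref{prop:small}). We have not tried to optimize these bounds. We do not decide faithfulness for the finitely many remaining pairs with $d\geq3$ and $s\geq4$, nor for the non-Dynkin pairs with $d=2$ or $s=3$, nor for the action over $\Z$.

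The proof takes place in a tensor product of three algebras of type $A$. The first two factors describe constructible sheaves on the plane. There we use spherical twists to carry a point $m$ times round a puncture, and this produces $\Z/m$ between a spherical object and a certain non-spherical object $N$. The third factor lets us replace $N$ by a spherical object.

For the second step we borrow the algebraic model for matching cycles from Seidel \cite{se-book,se-susp}; see also Futaki and Ueda \cite{fu}. We combine it with an observation on Hurwitz moves for factorizations of central elements, as used by Auroux \cite{au}. Simplicial homology is a familiar source of torsion for incidence algebras \cite{ci}, and other ways in which twist functors depend on the characteristic were found by Mak and Wu \cite{mw} and by Smith and Wemyss \cite{sw}. No symplectic geometry is needed in our proofs.

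\section{Definitions and examples}

As in \cite{gr}, fields are algebraically closed. Unless a field is mentioned we work over $\Z$, and $(-)^*$ is the $\Z$-linear dual. We write $\hom$ for a complex of morphisms and $\Hom^*$ for its cohomology. Isomorphisms of objects are taken in the homotopy category, and $\fib(f)=\cone(f)[-1]$.

\subsection{Definitions and basic facts}\label{ss:defs}

A \emph{directed algebra} is a ring $B$, free of finite rank over $\Z$, with a decomposition $B=P_1\oplus\cdots\oplus P_r$ into projective modules such that $\End_B(P_i)=\Z$ and $\Hom_B(P_j,P_i)=0$ for $i<j$. Let $\cP(B)$ be the dg category of bounded complexes of finite sums of the $P_i$.

An object $E$ of a dg category is \emph{exceptional} if $\hom(E,E)\simeq\Z$. A sequence of such objects is an \emph{exceptional collection} if $\hom(E_j,E_i)\simeq0$ for $i<j$. The left mutation of $E'$ through $E$ is
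\[ L_EE'=\cone\big(\hom(E,E')\otimes E\to E'\big). \]
Replacing adjacent terms $(E,E')$ of an exceptional collection by $(L_EE',E)$ gives another exceptional collection.

For $n\in\Z$, consider the trivial extension $B\oplus B^*[-n]$ as a dg algebra with zero differential. Let $\cT_n(B)$ be the dg category of finite twisted complexes of the modules induced from the $P_i$. It has natural isomorphisms $\hom(X,Y)\cong\hom(Y,X)^*[-n]$. We use the same letter for an object of $\cP(B)$ and the induced object of $\cT_n(B)$. For such objects,
\begin{equation}\label{eq:triv}
\hom(X,Y)=\hom_B(X,Y)\oplus\hom_B(Y,X)^*[-n],
\end{equation}
with the composition law of a trivial extension.

A quasi-equivalence $\cP(B)\simeq\cP(B')$ induces one between $\cT_n(B)$ and $\cT_n(B')$, compatible with induction (compare \cite{ri}). This follows from \eqref{eq:triv}, because a quasi-isomorphism $C\to C'$ of dg algebras, free of finite rank over $\Z$, gives quasi-isomorphisms
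\[ C\oplus C^*[-n]\longleftarrow C\oplus C'^*[-n]\longrightarrow C'\oplus C'^*[-n]. \]

For $X\in\cT_n(B)$, the twist functor is $F_XY=\cone(\hom(X,Y)\otimes X\to Y)$. We call $X$ \emph{spherical} if $\Hom^*(X,X)\cong\Z[x]/(x^2)$ with $x$ in degree $n$. By \eqref{eq:triv}, exceptional objects of $\cP(B)$ are spherical. Over a field, twists in spherical objects are equivalences (\cite{st}; see \cite{nv} for arbitrary $n$). The same holds over $\Z$: the functor $F_X$ has left adjoint $Y\mapsto\fib(Y\to\hom(Y,X)^*\otimes X)$, and the cones of the unit and counit are acyclic modulo every prime, hence acyclic. We will use the standard formulae
\begin{equation}\label{eq:conj}
F_XX\cong X[1-n],\qquad F_{X[1]}\cong F_X,\qquad F_{gX}\cong gF_Xg^{-1},
\end{equation}
where $X$ is spherical and $g$ is a product of spherical twists and their inverses.

Let $\Phi$ be the free group on $r$ generators, acting through the twists $F_i=F_{P_i}$.

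\begin{definition}
An object of $\cT_n(B)$ is \emph{reachable} if it is isomorphic to a shift of $gP_i$ for some $g\in\Phi$ and some $i$.
\end{definition}

By \eqref{eq:conj}, the twist in a reachable object $X$ is given by a conjugate $t_X\in\Phi$ of a generator. So it preserves the class of reachable objects. The next lemma is immediate from this and \eqref{eq:triv}.

\begin{lemma}\label{lem:cone}
\emph{(i)} If $X$ and $Y$ are reachable and $\hom(X,Y)\simeq\Z[k]$, then the cone of a generator $X[k]\to Y$ is reachable.

\emph{(ii)} If $E,Y\in\cP(B)$, with $E$ exceptional and $\hom_B(Y,E)\simeq0$, then $F_EY$ is induced from the mutation $L_EY$ formed in $\cP(B)$.
\end{lemma}

Let $\vec A_k$ be the linearly oriented quiver of type $A_k$, and let $(\Z\vec A_k)^!$ be its path algebra modulo all paths of length $2$. For a quiver of type $A$, an \emph{interval} is a representation which is $\Z$ on a connected set of vertices, with identity maps, and zero elsewhere. Reflection functors identify the derived categories for different orientations, and preserve intervals up to shift. There is also the usual equivalence $\cP((\Z\vec A_k)^!)\simeq\cP(\Z\vec A_k)$, which sends the projectives to shifts of the one-vertex intervals. We use it to define intervals for $(\Z\vec A_k)^!$. A \emph{box} is an external tensor product of intervals.

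\begin{lemma}\label{lem:boxes}
Let $B$ be a tensor product of algebras, each of which is a path algebra of type $A$ or of the form $(\Z\vec A_k)^!$. Then every box is reachable in $\cT_n(B)$.
\end{lemma}
\begin{proof}
Consider a single quiver of type $A$. A one-vertex interval is the quotient of a projective by at most two mutually orthogonal projectives, so it is obtained from projectives by at most two mutations of exceptional pairs. A longer interval is the mutation of the exceptional pair formed, in a suitable order, by its last vertex and the remaining interval. So for both kinds of factor, every interval is obtained from the projectives by shifts and mutations of exceptional pairs.

Tensoring with exceptional objects in the other factors is fully faithful, so it commutes with these mutations. Now apply Lemma \ref{lem:cone}(ii) in one factor at a time.
\end{proof}

\subsection{Torsion and relations}

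Fix a directed algebra $B$ and an integer $n\neq\pm1$. A \emph{realization} of $\cT_n(B)$ over $\F$ is an $\F$-linear pretriangulated dg category with spherical objects $P_1,\ldots,P_r$ whose derived endomorphism algebra is quasi-isomorphic to $(B\oplus B^*[-n])\otimes\F$, compatibly with the idempotents. By extension of scalars, each object of $\cT_n(B)$ gives an object of the realization, and this commutes with twists. The \emph{twist group} of the realization is the group generated by the $F_i$. We may take functors up to natural isomorphism or up to isomorphism of bimodules, since \eqref{eq:conj} holds in both senses.

Let $\Phi_\F\subseteq\Phi$ be the subgroup of elements $g$ such that $gP_i\cong P_i$ over $\F$ for all $i$. By \eqref{eq:conj} such an element commutes with every $F_i$, and so fixes every reachable object over $\F$. Thus $\Phi_\F$ is the kernel of an action, and is normal. It contains every relation which holds in the twist group of a realization over $\F$.

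\begin{lemma}\label{lem:spread}
If $g\in\Phi_\F$ for some field $\F$, then $g\in\Phi_{\overline\F_\ell}$ for all but finitely many primes $\ell$.
\end{lemma}
\begin{proof}
Let $C=\hom(P_i,gP_i)$, formed over $\Z$. As $n\neq1$, we have $H^1(C\otimes\F)=0$. So $H^1(C)\otimes\F=0$, and hence $\operatorname{Tor}(H^1(C),\F)=0$. Therefore $H^0(C)$ spans $H^0(C\otimes\F)$. The non-isomorphisms form a proper subspace of the latter, because $P_i$ has a local endomorphism ring over $\F$. So some $f\in H^0(C)$ becomes an isomorphism over $\F$. The cone of $f$ then has finite cohomology, and $f$ is an isomorphism modulo all but finitely many primes.
\end{proof}

\begin{definition}
Let $m\geq1$. Two reachable objects $X$ and $Y$ are \emph{$m$-linked} if $\Hom^*(X,Y)$ is a finite group whose order has the same prime divisors as $m$.
\end{definition}

\begin{lemma}\label{lem:comm}
Let $X$ and $Y$ be $m$-linked and put $r_m=t_Xt_Yt_X^{-1}t_Y^{-1}$. If $m\neq0$ in $\F$ then $r_m$ is trivial in the twist group of every realization over $\F$. If $m=0$ in $\F$ then $r_m\notin\Phi_\F$.
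\end{lemma}
\begin{proof}
We work over $\F$. If $m\neq0$ then $\hom(X,Y)\simeq0$. So $F_XY\cong Y$, and the twists commute by \eqref{eq:conj}.

If $m=0$ then $\Hom^*(X,Y)$ is nonzero in two adjacent degrees. So its dimension $h$ is at least $2$ and, as $n\neq\pm1$, the object $X$ is not a shift of $Y$. The image of the composition map
\[ \Hom^*(X,Y)\otimes\Hom^*(Y,X)\to\Hom^*(Y,Y)=\F[x]/(x^2) \]
therefore lies in $(x)$. Putting $Y'=F_XY$, we get $\dim\Hom^*(Y,Y')\geq h^2\geq4$.

Suppose $r_m\in\Phi_\F$. Then $F_YY'\cong F_XF_YY\cong Y'[1-n]$, so there is a triangle
\[ \hom(Y,Y')\otimes Y\to Y'\to Y'[1-n]. \]
Applying $\hom(Y',-)$ and using duality gives $(\dim\Hom^*(Y,Y'))^2\leq4$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
If $\cT_n(B)$ contains $m$-linked objects for every $m\geq1$, then no realization of $\cT_n(B)$ has a finitely presented twist group.
\end{proposition}
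\begin{proof}
Let $\Phi/R$ be the twist group of a realization over $\F$. If it is finitely presented then $R$ is the normal closure of finitely many elements. These lie in $\Phi_\F$, so Lemma \ref{lem:spread} gives $R\subseteq\Phi_{\overline\F_\ell}$ for all but finitely many $\ell$. But for every prime $\ell\neq\chr\F$, Lemma \ref{lem:comm} gives an element $r_\ell\in R$ which is not in $\Phi_{\overline\F_\ell}$.
\end{proof}

\subsection{Higher zigzag algebras over the integers}

Consider the integer sequences $\lambda$ with $s-1\geq\lambda_1\geq\cdots\geq\lambda_d\geq0$. Let $B^d_s$ be the directed algebra with a basis element $[\lambda,\mu]$ whenever $\mu-\lambda\in\{0,1\}^d$. The product $[\lambda,\mu][\mu,\nu]$ is $[\lambda,\nu]$ if this is defined, and all other products of basis elements are zero.

\begin{lemma}\label{lem:integral}
The algebra $Z^d_s$ is the trivial extension of $B^d_s\otimes\F$. So $\Db(Z^d_s)$ is a realization of $\cT_0(B^d_s)$.
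\end{lemma}
\begin{proof}
This restates results of \cite{gr} in the coordinates $\lambda_i=y_i+\cdots+y_d$. By \cite[Propositions 3.11 and 3.12]{gr}, $Z^d_s$ is the trivial extension of an algebra $(\Lambda^d_s)^!$ with the following presentation. The vertices are the sequences $\lambda$, there are arrows $f_i$ which increase $\lambda_i$ by one, and the relations are $f_if_i=0$ and $f_if_j=f_jf_i$ whenever both paths exist. By \cite[Lemmas 3.17 and 3.18]{gr}, parallel paths are equal, and a path which uses some $f_i$ twice is zero. The other paths are nonzero, since the only relations which apply to them reorder their letters. Finally, if $\mu-\lambda\in\{0,1\}^d$, we get a path from $\lambda$ to $\mu$ by increasing the entries from left to right.
\end{proof}

If $e$ is a sum of vertex idempotents then $\cT_n(eBe)$ is a full subcategory of $\cT_n(B)$, and $m$-linked objects in the former are $m$-linked in the latter. So we look for convenient idempotents.

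\begin{lemma}\label{lem:tensor}
If $\sum_id_i\leq d$ and $\sum_i(s_i-1)\leq s-1$, then $\bigotimes_iB^{d_i}_{s_i}\cong eB^d_se$ for a sum $e$ of vertex idempotents. Moreover, $B^1_k\cong(\Z\vec A_k)^!$ and $B^{k-1}_2\cong\Z\vec A_k$.
\end{lemma}
\begin{proof}
Given a vertex $\lambda^i$ of each factor, add $\sum_{j>i}(s_j-1)$ to every entry of $\lambda^i$, concatenate the results, and pad with zeros. This gives a vertex of $B^d_s$. The condition $\mu-\lambda\in\{0,1\}^d$ for two such vertices is the conjunction of the conditions for the factors. The last statement is read off from the definition.
\end{proof}

\subsection{Some examples}

We can now justify the example in the introduction.

\begin{proposition}\label{prop:small}
The action of $G^d_s$ on $\Db(Z^d_s)$ is not faithful if $\min\{d,s-1\}\geq8$, or if $\min\{d,s-1\}\geq6$ and $\chr\F\neq2$.
\end{proposition}
\begin{proof}
Let $k\leq\min\{d,s-1\}$. By Lemma \ref{lem:tensor} we may work in $(\Z\vec A_2)^{\otimes k}$. Its projectives $P_\tau$ are indexed by the subsets of $\{1,\ldots,k\}$, with one map for each inclusion. Let $\Delta$ be a proper subcomplex of the simplex on $k$ vertices, with nonempty faces $\tau_1,\ldots,\tau_q$ in order of increasing size. Put $X=P_\emptyset$ and $Y=F_{\tau_1}\cdots F_{\tau_q}P_{\{1,\ldots,k\}}$.

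Expanding the cones, $\hom(X,Y)$ has a basis of chains $\tau_{i_1}\subsetneq\cdots\subsetneq\tau_{i_j}$ with $j\geq0$, and the differential is the alternating sum of the ways to omit a term. The second summand in \eqref{eq:triv} never contributes, because of the ordering. So $\Hom^*(X,Y)$ is the reduced homology of the barycentric subdivision of $\Delta$.

The six-vertex projective plane gives $2$-linked objects. For $3$-linked objects, take a $9$-gon whose boundary is wrapped three times round the boundary of a triangle. Divide its edges into five consecutive groups of sizes $2,2,2,2,1$. Cone each group to a new interior vertex, join consecutive interior vertices, and triangulate the resulting pentagon by diagonals. This is a simplicial complex with eight vertices and reduced homology $\Z/3$.

Now take $\ell\in\{2,3\}$ with $\ell\neq\chr\F$, choosing $\ell=2$ if possible. By Lemma \ref{lem:comm}, $r_\ell$ acts trivially over $\F$ but not over $\overline\F_\ell$. Since $G^d_s$ acts over $\overline\F_\ell$ \cite[Theorem B]{gr}, the image of $r_\ell$ in $G^d_s$ is not the identity.
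\end{proof}

\section{Spherical twists and sheaves on the plane}

In this section we find torsion of every order in one fixed category, at the price of using an object which is not spherical.

\subsection{The category}

Divide $\R$ into eleven cells using the points $0,1,2,3,4$, and give $\R^2$ the product cell structure. Let $A$ be the incidence algebra of its face poset. This is the tensor square of the path algebra of an alternating quiver of type $A_{11}$.

For a locally closed union of cells $W$, write $\Z_W$ for the constant sheaf on $W$ extended by zero, and put $\uZ=\Z_{\R^2}$. We identify $\cP(A)$ with the bounded derived category of sheaves on $\R^2$ whose cohomology is constant and finitely generated on each cell (compare \cite[Section 8.1]{kas}). The projectives correspond to the open stars of cells, since derived sections over such a star compute the stalk. The boxes are the sheaves $\Z_W$ where $W$ is a product of two connected unions of cells of $\R$.

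Fix $n\neq\pm1$ and put
\[ \cE=\cT_{n-1}(A). \]
By Lemma \ref{lem:boxes}, all boxes are reachable in $\cE$. We will use three points, a closed ray and an open rectangle:
\[ o=(1,1),\qquad a=(1,3),\qquad b=(2,3), \]
\[ w=(-\infty,1]\times\{1\},\qquad U=(0,3)\times(2,4). \]
The points $a$ and $b$ lie in $U$, and the closure $\overline U$ is disjoint from $w$.

\subsection{Moving a point}

Let $j$ be the inclusion of $\R^2\setminus\{o\}$. For a compact union of cells $K$ not containing $o$, define
\[ Q_K=Rj_*j^*\Z_{\R^2\setminus K}=\cone\big(\Z_o[-2]\to\Z_{\R^2\setminus K}\big), \]
where the map generates $\hom_A(\Z_o,\Z_{\R^2\setminus K})\simeq\Z[-2]$. Maps $\uZ\to Q_K[1]$ are the same as relative classes $v\in H^1(\R^2\setminus\{o\},K)$. For such a class, let
\[ N(K,v)=\fib\big(v:\uZ\to Q_K[1]\big). \]

\begin{lemma}\label{lem:move}
Let $\overline e$ be a closed bounded edge containing neither $o$ nor $b$. Let $x$ be one of its endpoints and let $e=\overline e\setminus\{x\}$. Put $K=\{x,b\}$ and $K'=\overline e\cup\{b\}$, and suppose $v'$ maps to $v$ under the isomorphism
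\[ H^1(\R^2\setminus\{o\},K')\to H^1(\R^2\setminus\{o\},K). \]
Then $F_{\Z_e}N(K',v')\cong N(K,v)$ in $\cE$.
\end{lemma}
\begin{proof}
The triangle $Q_{K'}\to Q_K\to\Z_e$ and the octahedral axiom give a triangle
\begin{equation}\label{eq:move}
\Z_e[-1]\to N(K',v')\to N(K,v).
\end{equation}
As $e$ is a bounded half-open interval, $\Z_e$ has no cohomology, with or without compact supports. So, using Verdier duality, it is orthogonal on both sides to $\uZ$. It is also orthogonal on both sides to $\Z_o$ and $\Z_b$, since the supports are disjoint. Moreover, $\hom_A(\Z_e,\Z_x)\simeq0$ because the stalk of $\Z_e$ at $x$ vanishes, and $\hom_A(\Z_{\overline e},\Z_e)\simeq R\Gamma(\overline e,\Z_e)\simeq0$.

The object $N(K,v)$ is built from $\uZ$, $\Z_o$, $\Z_b$ and $\Z_x$, and $N(K',v')$ is built from $\uZ$, $\Z_o$, $\Z_b$ and $\Z_{\overline e}$. Therefore
\[ \hom_A(\Z_e,N(K,v))\simeq0\quad\text{and}\quad\hom_A(N(K',v'),\Z_e)\simeq0. \]
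The first of these shows that \eqref{eq:move} is the triangle defining $L_{\Z_e}N(K',v')$. The second allows us to apply Lemma \ref{lem:cone}(ii).
\end{proof}

Now let $Q=Q_{\{a,b\}}$. The complex $\hom_A(\Z_w,Q)$ computes the cohomology of $\R^2\setminus\{o\}$ with supports in the closed submanifold $w\setminus\{o\}$. So it is $\Z[-1]$, generated by the Thom class $\theta$. Let $v_0$ be the composite
\begin{equation}\label{eq:v0}
\uZ\longrightarrow\Z_w\stackrel{\theta}{\longrightarrow}Q[1],
\end{equation}
where the first map is restriction. The value of $v_0$ on a relative $1$-cycle is the intersection number of that cycle with $w$. Define
\[ N=N(\{a,b\},v_0). \]

\begin{proposition}\label{prop:plane}
For every $m\geq1$ there is a reachable object $V_m\in\cE$ such that $\Hom_\cE^*(N,V_m)\cong(\Z/m)^2$ as an ungraded group.
\end{proposition}
\begin{proof}
Let $\gamma$ be the straight path from $b$ to $a$, and let $\delta$ be the loop
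\[ (1,3)\to(1,2)\to(0,2)\to(0,0)\to(2,0)\to(2,2)\to(1,2)\to(1,3). \]
This runs along bounded edges and avoids $o$ and $b$. We have $v_0(\gamma)=0$ and $v_0(\delta)=\pm1$.

Two applications of Lemma \ref{lem:move} move the point $x$ from one end of an edge to the other. As the $\Z_e$ are boxes, this is done by an element of $\Phi$. The new class takes the same values on closed loops as the old one. Its value on a path from $b$, prolonged along the edge, is the old value on that path. So moving $a$ round $\delta$ a total of $m$ times gives $g_m\in\Phi$ and a class $v_m$ with
\[ g_mN\cong N_m:=N(\{a,b\},v_m),\qquad v_m(\gamma)+m\,v_0(\delta)=v_0(\gamma). \]
Thus $v_m(\gamma)=\pm m$.

Let $W$ be $U$ or $\overline U$. It is convex and does not contain $o$, so
\[ R\Gamma(W,N_m)\simeq\big(H^0(W)\stackrel{v_m}{\longrightarrow}H^1(W,\{a,b\})\big)=\big(\Z\stackrel{\pm m}{\longrightarrow}\Z\big). \]
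Now $\hom_A(\Z_U,N_m)\simeq R\Gamma(U,N_m)$. Since $\Z_U[2]$ is the Verdier dual of $\Z_{\overline U}$, we also have $\hom_A(N_m,\Z_U)\simeq R\Gamma(\overline U,N_m)^*[-2]$. Both complexes have total cohomology $\Z/m$. By \eqref{eq:triv}, we may take $V_m=g_m^{-1}\Z_U$.
\end{proof}

\section{Infinitely many relations}

We now tensor with a third algebra of type $A$. We first describe the resulting category in terms of $\cE$. Next we show that every reachable object of $\cE$ has a reachable ``double'', and then that $N$ is a ``slice'' of a reachable object. Maps from this last object to a double can be computed in $\cE$.

\subsection{Matching objects}

Let $I=\{1,\ldots,31\}$. For each $i\in I$ take a copy $E\ix{i}$ of each object $E\in\cP(A)$, and set
\[ \hom(E\ix{i},E'\ix{j})=
\begin{cases}
\hom_\cE(E,E') & \text{if } i<j;\\
\hom_A(E,E') & \text{if } i=j;\\
0 & \text{if } i>j,
\end{cases} \]
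with composition inherited from $\cE$. Let $\cG$ be the category of twisted complexes on these objects. Forgetting the indices gives a dg functor $\partial:\cG\to\cE$. For $i<j$, put
\[ E\ix{i,j}=\fib\big(\operatorname{id}:E\ix{i}\to E\ix{j}\big). \]
The following is a version of Seidel's suspension construction \cite{se-susp}.

\begin{lemma}\label{lem:embed}
The pretriangulated subcategory of $\cG$ generated by the $E\ix{i,j}$ is quasi-equivalent to $\cT_n(A\otimes\Z\vec A_{30})$. If $E$ is a box then $E\ix{i,j}$ corresponds to a shift of a box.
\end{lemma}
\begin{proof}
Let $u_i$ be the projectives over $\Z\vec A_{31}$, with $\hom(u_i,u_j)=\Z$ for $i\leq j$, and let $u_{ij}=\fib(u_i\to u_j)$. The $u_{i,31}$ have derived endomorphism algebra $\Z\vec A_{30}$, and up to shift the $u_{ij}$ are the intervals for this algebra.

Let $M$ be the bimodule with $M(u_i,u_j)=\Z$ for all $i$ and $j$, on which all arrows act as the identity. Let $J$ be the sub-bimodule supported on $i<j$. Then $(M/J)(u,u')=\hom(u',u)^*$. Writing $E\ix{i}=E\otimes u_i$, the complex $\hom_\cG(E\otimes u,E'\otimes u')$ is
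\[ \big(\hom_A(E,E')\otimes\hom(u,u')\big)\;\oplus\;\big(\hom_A(E',E)^*[1-n]\otimes J(u,u')\big), \]
and composition is that of a split square-zero extension. The complexes $M(u_{ij},u_{kl})$ are acyclic. So, on the full subcategory of the $u_{ij}$, the dg bimodule $J$ is quasi-isomorphic to $(M/J)[-1]$. Making this substitution gives the trivial extension \eqref{eq:triv} for the objects $E\otimes u_{ij}$.
\end{proof}

We call an object of this subcategory \emph{reachable} if it is reachable in $\cT_n(A\otimes\Z\vec A_{30})$. By Lemma \ref{lem:boxes}, this includes $E\ix{i,j}$ for every box $E$.

Divide $I$ into four consecutive blocks:
\[ I_1=\{1,\ldots,12\},\quad I_2=\{13,14\},\quad I_3=\{15,\ldots,26\},\quad I_4=\{27,\ldots,31\}. \]
Let $\cG_1$ and $\cG_{24}$ consist of the twisted complexes with indices in $I_1$ and in $I_2\cup I_4$, respectively.

For $Z\in\cG_1$, let $Z^+$ be the copy of $Z$ obtained by adding $14$ to every index. The \emph{double} of $Z$ is
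\[ DZ=\fib\big(\operatorname{id}_{\partial Z}:Z\to Z^+\big). \]
For $X\in\cG_{24}$, the \emph{slice} $\sigma X\in\cE$ is obtained by deleting the terms with indices in $I_4$ and applying $\partial$. Both $D$ and $\sigma$ are dg functors. There are no maps from $X$ to $Z$, and the only terms of $X$ which map to $Z^+$ are those with indices in $I_2$. Hence
\begin{equation}\label{eq:cross}
\hom_\cG(X,DZ)\cong\hom_\cE(\sigma X,\partial Z)[-1].
\end{equation}

\subsection{Doubles of reachable objects}

\begin{lemma}\label{lem:pair}
If $(Z,Z')$ is an exceptional pair in $\cG_1$ then
\[ \partial(L_ZZ')\cong F_{\partial Z}\,\partial Z'\quad\text{and}\quad D(L_ZZ')\cong F_{DZ}\,DZ'. \]
\end{lemma}
\begin{proof}
It is enough to show that $\partial$ and $D$ are quasi-isomorphisms on $\hom(Z,Z')$. Consider the natural sequence
\[ 0\to\hom(Z,Z')\stackrel{\partial}{\longrightarrow}\hom_\cE(\partial Z,\partial Z')\longrightarrow\hom(Z',Z)^*[1-n]\to0, \]
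whose second map is the transpose of $\partial$ under the duality of $\cE$. It is exact when $Z=E\ix{i}$ and $Z'=E'\ix{j}$, as one sees in each of the cases $i<j$, $i=j$ and $i>j$. So it is exact for all twisted complexes. For an exceptional pair the last term is acyclic, which proves the claim for $\partial$.

The projection $\hom(DZ,DZ')\to\hom(Z,Z')$ is left inverse to $D$. Its kernel is the fibre of $\hom(Z^+,Z'^+)\to\hom(Z,Z'^+)$. This map is a copy of the map $\partial$ above, so the kernel is acyclic.
\end{proof}

Let $P_1,\ldots,P_r$ be the projectives of $A$, ordered as in Section \ref{ss:defs}, and let $c=F_1F_2\cdots F_r$, acting on $\cE$.

\begin{lemma}\label{lem:central}
The functor $c^{12}$ fixes every reachable object of $\cE$ up to shift.
\end{lemma}
\begin{proof}
Let $T=A\oplus A^*[1-n]$. For $i<j$ we have $\hom_\cE(P_i,P_j)=\hom_A(P_i,P_j)$. So expanding the cones in $c$ produces the reduced bar resolution of $A$, exactly as in \cite[Proposition 4.28]{gr}, and
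\[ cY\cong\cone(T\otimes^L_AY\to Y). \]
Suppose $Y$ is induced from $E\in\cP(A)$. Its restriction to $A$ is $E\oplus\nu E[1-n]$, where $\nu=A^*\otimes^L_A-$, and the map above is an isomorphism on the summand induced from $E$. So $cE\cong\nu E[2-n]$.

In type $A_k$ the Nakayama functor permutes the intervals up to shift. If they are drawn as the chords of a $(k+1)$-gon, it rotates them by one step. So $\nu^{12}$ fixes every box for $A$ up to shift. In particular $c^{12}P_i$ is a shift of $P_i$. By \eqref{eq:conj}, $c^{12}$ commutes with every $F_i$, and the result follows.
\end{proof}

\begin{proposition}\label{prop:double}
For every reachable $V\in\cE$ there is an object $Z\in\cG_1$ such that $\partial Z\cong V$ and $DZ$ is reachable.
\end{proposition}
\begin{proof}
In this proof we consider objects of $\cE$ up to shift. Call a sequence $(W_1,\ldots,W_k)$ of reachable objects of $\cE$ \emph{liftable} if there is an exceptional collection $(Z_1,\ldots,Z_k)$ in $\cG_1$ with $\partial Z_i\cong W_i$ and every $DZ_i$ reachable. By Lemma \ref{lem:pair}, replacing adjacent terms $(W,W')$ by $(F_WW',W)$ preserves liftability. So if $(W_1,\ldots,W_k)$ is liftable, then so are
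\begin{gather}
(F_{W_1}\cdots F_{W_{k-1}}W_k,\;W_1,\ldots,W_{k-1}),\label{eq:h1}\\
(F_{W_1}W_2,\ldots,F_{W_1}W_k,\;W_1).\label{eq:h2}
\end{gather}

Let $\mathbf P$ be the sequence $P_1,\ldots,P_r$ repeated twelve times. It is liftable, using the objects $P_l\ix{i}$ with $i\in I_1$, whose doubles are $P_l\ix{i,i+14}$. We claim that $g\mathbf P$ is liftable for every $g\in\Phi$. This implies the proposition.

Suppose $g\mathbf P$ is liftable. For any cyclic rotation $(W_1,\ldots,W_k)$ of $g\mathbf P$, the product $F_{W_1}\cdots F_{W_k}$ is conjugate to $c^{12}$ by an element of $\Phi$. By Lemma \ref{lem:central} it fixes $W_k$, and so does $F_{W_k}$. Thus \eqref{eq:h1} is just the next rotation, and all rotations of $g\mathbf P$ are liftable. Choose one which starts with $gP_l$. Then \eqref{eq:h2} is a rotation of
\[ F_{gP_l}\,g\mathbf P=gF_l\mathbf P, \]
and the same argument shows that $gF_l\mathbf P$ is liftable. So the claim holds for all positive words $g$. By Lemma \ref{lem:central}, each $F_l^{-1}$ acts on reachable objects up to shift in the same way as a positive word, so the claim holds in general.
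\end{proof}

\subsection{A reachable object with slice $N$}

\begin{proposition}\label{prop:slice}
There is a reachable object $X\in\cG_{24}$ with $\sigma X\cong N$.
\end{proposition}
\begin{proof}
For $i,k\in I_2$ and $j,l\in I_4$, the complex $\hom(E\ix{i,j},E'\ix{k,l})$ is the fibre of
\[ \hom(E\ix{i},E'\ix{k})\oplus\hom(E\ix{j},E'\ix{l})\to\hom_\cE(E,E'). \]
This gives the first two of the following rules.
\begin{itemize}
\item[(a)] If $i<k$ and $j>l$, or if $i>k$ and $j<l$, the complex is acyclic.
\item[(b)] If $i=k$ and $j<l$, or if $i<k$ and $j=l$, then $\sigma$ identifies its cohomology with the summand $\Hom^*_A(E,E')$ of $\Hom^*_\cE(E,E')$.
\item[(c)] Let $j\in I_4$, and suppose that every index in $Y$ is either $13$ or greater than $j$. Then $\sigma Y$ is naturally an object of $\cP(A)$, and $\sigma:\hom(E\ix{13,j},Y)\to\hom_A(E,\sigma Y)$ is a quasi-isomorphism.
\end{itemize}
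For (c), the map is surjective. Its kernel is the cone of an isomorphism, because $E\ix{13}$ and $E\ix{j}$ have the same maps to terms of index greater than $j$.

We build $X$ from boxes in four steps. Each step uses Lemma \ref{lem:cone}(i) once or twice, so each object is reachable. First let
\[ Y_1=\fib\big(\uZ\ix{13,30}\to\Z_a\ix{13,31}\oplus\Z_b\ix{13,31}\big), \]
using the restriction maps. Each of these generates its $\hom$ complex by (b), and the two summands on the right are orthogonal because $\Z_a$ and $\Z_b$ are. So $Y_1$ is reachable, and $\sigma Y_1\cong\Z_{\R^2\setminus\{a,b\}}$.

By (c), $\hom(\Z_o\ix{13,29},Y_1)\simeq\Z[-2]$. The cone of a generator,
\[ Y_2=\cone\big(\Z_o\ix{13,29}[-2]\to Y_1\big), \]
is reachable and has $\sigma Y_2\cong Q$.

Next let
\[ Y_3=\fib\big(\uZ\ix{14,27}\oplus\Z_w\ix{13,28}\to\Z_w\ix{14,28}\big), \]
using the restriction map and the identity. Again these are generators by (b), and the two summands on the left are orthogonal by (a). So $Y_3$ is reachable. Its slice is $\fib(\uZ\oplus\Z_w\to\Z_w)\cong\uZ$, and the slice of the projection $Y_3\to\Z_w\ix{13,28}$ is, up to sign, the restriction map $\uZ\to\Z_w$.

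Finally, by (a) there are no maps in any degree from $\uZ\ix{14,27}$ or $\Z_w\ix{14,28}$ to $Y_2$. Together with (c), this gives
\[ \hom(Y_3,Y_2)\simeq\hom(\Z_w\ix{13,28},Y_2)\simeq\hom_A(\Z_w,Q)\simeq\Z[-1]. \]
The slice of a generator $Y_3\to Y_2[1]$ is therefore the composite \eqref{eq:v0}, up to sign. Its fibre $X$ is reachable and has slice $N$.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{prop:linked}
If $(d,s)$ is large and $n\neq\pm1$, then $\cT_n(B^d_s)$ contains $m$-linked objects for every $m\geq1$.
\end{proposition}
\begin{proof}
Take $V_m$ from Proposition \ref{prop:plane}, and use Proposition \ref{prop:double} to choose $Z_m$ with $\partial Z_m\cong V_m$ and $DZ_m$ reachable. Take $X$ from Proposition \ref{prop:slice}. By \eqref{eq:cross}, as ungraded groups,
\[ \Hom^*(X,DZ_m)\cong\Hom^*_\cE(N,V_m)\cong(\Z/m)^2. \]
So $X$ and $DZ_m$ are $m$-linked in $\cT_n(A\otimes\Z\vec A_{30})$.

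As $10+10+29=49$, Lemma \ref{lem:tensor} gives an idempotent $e$ such that $eB^d_se$ is
\[ (\Z\vec A_{11})^!\otimes(\Z\vec A_{11})^!\otimes(\Z\vec A_{30})^!\quad\text{or}\quad\Z\vec A_{11}\otimes\Z\vec A_{11}\otimes\Z\vec A_{30}. \]
We get the first if $d\geq3$ and $s-1\geq49$, and the second if $d\geq49$ and $s-1\geq3$. In both cases there is a quasi-equivalence $\cT_n(A\otimes\Z\vec A_{30})\simeq\cT_n(eB^d_se)$ which sends boxes to shifts of boxes. By Lemma \ref{lem:boxes} it sends the projectives, and hence all reachable objects, to reachable objects.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(d,s)$ be large.

\emph{(i)} For every $m\geq1$ there is an element $r_m\in G^d_s$ such that, for every field $\F$, it acts trivially on $\Db(Z^d_s)$ if and only if $m\neq0$ in $\F$.

\emph{(ii)} For every field $\F$, the images of $G^d_s$ in the derived Picard group of $Z^d_s$ and in the group of autoequivalences of $\Db(Z^d_s)$ are not finitely presented. The kernels are not normally generated by any finite set.
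\end{theorem}
\begin{proof}
By Lemma \ref{lem:integral}, $\Db(Z^d_s)$ is a realization of $\cT_0(B^d_s)$, and its twist group is the image of $G^d_s$. Apply Proposition \ref{prop:linked} with $n=0$. Then (i) follows from Lemma \ref{lem:comm}, and the first statement in (ii) follows from Proposition \ref{prop:criterion}. The last statement holds because $G^d_s$ is finitely presented.
\end{proof}

\section{Examples with equivariant sheaves}

In this section $\F=\C$. Let $G=C_{n_1+1}\times\cdots\times C_{n_d+1}$ act on $\C^{d+1}$ as in \cite[Section 5]{gr}: the $i$th generator multiplies the $i$th coordinate by a primitive $(n_i+1)$th root of unity and the last coordinate by its inverse. For each character $W$ of $G$, the equivariant skyscraper sheaf $\mathcal O_0\otimes W$ is $(d+1)$-spherical.

Suppose that $n_i\geq s$ for all $i$. Grant specifies one character for each vertex of $Z^d_s$, in such a way that the Ext algebra of the corresponding sheaves is $Z^d_s$ with its path length grading, and shows that their twists give an action of $G^d_s$ \cite[Corollary 5.5, Lemma 5.6 and Theorem 5.8]{gr}.

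\begin{theorem}\label{thm:sheaves}
If $(d,s)$ is large, the image of $G^d_s$ in the group of autoequivalences of $\Db(\operatorname{Coh}_G\C^{d+1})$ is not finitely presented. In particular, this action is not faithful.
\end{theorem}
\begin{proof}
The sheaves are simple modules over the skew group algebra of a polynomial ring. This algebra is Koszul, so their derived endomorphism algebra is formal. Conventions about opposite algebras do not matter, because taking complements of partitions identifies $B^d_s$ with its opposite.

The isomorphism of Lemma \ref{lem:integral} only changes basis elements by signs. So $[\lambda,\mu]$ has cohomological degree $|\mu|-|\lambda|$, where $|\lambda|=\sum_i\lambda_i$, and its dual has degree $d+1-|\mu|+|\lambda|$. After shifting each sheaf suitably, $B^d_s$ lies in degree $0$ and its dual lies in degree $d+1$. These shifts do not change the twists. Thus $\Db(\operatorname{Coh}_G\C^{d+1})$ is a realization of $\cT_{d+1}(B^d_s)$, and the result follows from Propositions \ref{prop:linked} and \ref{prop:criterion}.
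\end{proof}

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{au} D.~Auroux, \emph{A stable classification of Lefschetz fibrations}, Geom. Topol. 9 (2005).

\bibitem{bt} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, arXiv:0910.2521.

\bibitem{ci} C.~Cibils, \emph{Cohomology of incidence algebras and simplicial complexes}, J. Pure Appl. Algebra 56 (1989).

\bibitem{fu} M.~Futaki and K.~Ueda, \emph{Homological mirror symmetry for Brieskorn-Pham singularities}, Selecta Math. 17 (2011).

\bibitem{gr} J.~Grant, \emph{Higher zigzag algebras}, arXiv:1711.00794.

\bibitem{gm} J.~Grant and B.~Marsh, \emph{Braid groups and quiver mutation}, arXiv:1408.5276.

\bibitem{kas} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{khs} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).

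\bibitem{mw} C.~Y.~Mak and W.~Wu, \emph{Spherical twists and Lagrangian spherical manifolds}, arXiv:1810.06533.

\bibitem{nv} A.~Nordskova and Y.~Volkov, \emph{Faithful actions of braid groups by twists along ADE-configurations of spherical objects}, arXiv:1910.02401.

\bibitem{qz} Y.~Qiu and Y.~Zhou, \emph{Finite presentations for spherical/braid twist groups from decorated marked surfaces}, arXiv:1703.10053.

\bibitem{ri} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem{se-book} P.~Seidel, \emph{Fukaya categories and Picard-Lefschetz theory}, European Mathematical Society, 2008.

\bibitem{se-susp} P.~Seidel, \emph{Suspending Lefschetz fibrations, with an application to local mirror symmetry}, arXiv:0907.2063.

\bibitem{st} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).

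\bibitem{sw} I.~Smith and M.~Wemyss, \emph{Double bubble plumbings and two-curve flops}, arXiv:2010.10114.

\bibitem{zh} L.~Zheng, \emph{Some faithful algebraic braid twist group actions for 3-fold crepant resolutions}, arXiv:2604.09610.

\end{thebibliography}

\end{document}
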